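\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\one}{\mathbf{1}}

\title{Non-symplectic Indices of Smooth Cubic Fourfolds through Linear Algebra}
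\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Wang and Zheng determined all non-symplectic indices of smooth cubic fourfolds for a list of symplectic automorphism groups, and all full automorphism groups when the coinvariant lattice has rank $19$. We give a short proof of both theorems. Starting from the Laza--Zheng list of symplectic groups, it uses no further classification of cubic fourfolds, no lattice gluing and no computer calculation. The upper bounds come from an inequality between eigenvalue multiplicities. The indices are realized by deforming a few explicit cubics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item A cubic form is \emph{smooth} if its differential vanishes only at the origin. Throughout, $F$ is a smooth cubic form on $V=\CC^6$, and $X\subset\PP(V)$ is its zero locus.
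\item We put $\Gamma=\Aut(F)=\{g\in\GL(V)\mid F\circ g=F\}$ and $\Gamma^s=\Gamma\cap\SL(V)$.
\item $G=\Aut^s(X)$ is the group of automorphisms acting trivially on $H^{3,1}(X)$, and $m=[\Aut(X):G]$. The coinvariant lattice $S$ is the orthogonal complement of the $G$-invariants in $H^4(X,\ZZ)$.
\item $\mu_n$ is the group of $n$th roots of unity, also viewed as scalar matrices, and $\omega$ generates $\mu_3$.
\item Finite groups are named as in \cite{LZ22}. In particular $M_9=3^2:Q_8$, $N_{72}=3^2:D_8\cong S_3\wr2$ and $T_{48}=Q_8:S_3\cong\GL_2(\FF_3)$. The group $\QD_{16}$ is semidihedral, and $3^{1+4}$ is extraspecial of exponent $3$.
\item $\one$ and $\sgn$ are the trivial and sign representations, and $\std$ is the two-dimensional irreducible representation of $S_3$.
\end{enumerate}

\section{Introduction}

Laza and Zheng \cite{LZ22} showed that exactly $34$ groups occur as the symplectic automorphism group $G$ of a smooth cubic fourfold $X$. The quotient $\Aut(X)/G$ is cyclic, and its order $m$ is called the non-symplectic index. Which values of $m$ are compatible with a given $G$? The purpose of this paper is to give a simple proof of the following two answers, both due to Fu, Wang and Zheng \cite[Theorems 1.1 and 1.2]{FWZ26a}.

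\begin{thm}\label{thm:main}
For each row of Table~\ref{table:main}, the non-symplectic indices of the smooth cubic fourfolds with the stated symplectic automorphism group and action are exactly the numbers in the last column.
\end{thm}

\begin{thm}\label{thm:19}
The pairs $(\Aut^s(X),\Aut(X))$ which occur for smooth cubic fourfolds with $\rank(S)=19$ are exactly the following:
\begin{gather*}
(3^{1+4}:2.2,\ 3^{1+4}:D_8),\quad (A_6,A_6),\quad (A_6,S_6),\quad (S_5,S_5),\quad (S_5,S_5\times2),\\
(L_2(7),L_2(7)),\quad (L_2(7),L_2(7):2),\quad (M_9,M_9),\quad (M_9,M_9:3),\\
(N_{72},N_{72}\times2),\quad (T_{48},T_{48}).
\end{gather*}
\end{thm}

The proof in \cite{FWZ26a} bounds the index by a GAP search through the subgroups of the $15$ maximal groups in the computer-aided classification of Yang, Yu and Zhu \cite{YYZ24}. It also uses Koike's equations \cite{Koi25}, Mayanskiy's classification of abelian actions \cite{May13}, the order-$7$ classification of He, Li, Wang and Zheng \cite{HLWZ25}, and period maps for cubics with symmetry. The later papers \cite{FZ26} and \cite{FWZ26b} go much further and classify all automorphism groups, by machine enumeration of lattice isometries and of representations.

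None of these results is used here. The only classification of cubic fourfolds we need is that of \cite{LZ22}, which is also the starting point of \cite{FWZ26a,FZ26,FWZ26b}. That classification is deep: it rests on the Torelli theorem and on a computer-aided list of sublattices of the Leech lattice. It includes the indices of the eight cubics with $\rank(S)=20$, and we quote these, as \cite{FWZ26a} does. Every other entry is derived by hand from three observations.
\begin{itemize}
\item The index is the order of $\det(\Gamma)$, and for $g\in\Gamma$ the eigenvalue $\lambda^{-2}$ occurs at least as often as $\lambda$. This alone shows that $m$ divides $32$ or $48$ (Proposition~\ref{prop:3248}). Together with Schur's lemma and the Frattini argument, it gives the upper bounds for the individual groups.
\item Every stabilizer for the action of $\Gamma$ on the cubic part of the Jacobian ring is the full automorphism group of a nearby form. Thus small indices come from large ones (Lemma~\ref{lem:slice} and Proposition~\ref{prop:reduce}).
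\item The special cubics for $M_9$ and $L_2(7)$ come from classical invariant plane sextics, in coordinates where smoothness is easy to check (\S\ref{subsect:sextic}).
\end{itemize}

Several ingredients are borrowed. The determinant criterion for symplectic automorphisms is standard; see \cite[Lemma 3.2]{Fu16}. Lemma~\ref{lem:eigen} is a form of the smoothness criteria in \cite{GL11,OY19}. The use of Galois conjugate eigenspaces to lower the index is the idea of \cite[Lemma 4.2]{FWZ26a}; we apply it to one tangent space instead of to moduli spaces. The normal forms for elements of orders $7$ and $8$ appear in \cite{GL11,Fu16}, and the normalizer calculation in \S\ref{subsect:7} is a shortened form of one in \cite{HLWZ25}. Plane cubics are used for $3^{1+4}:2.2$, and Schur's lemma for $3.A_6$, already in \cite[\S6]{FWZ26a}. The most symmetric cubics that we deform are known, some in other coordinates \cite{May13,YYZ24}.

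Section~\ref{sect:prel} states the results we quote. Section~\ref{sect:index} proves the general bounds and the existence principle. Section~\ref{sect:large} treats ranks $18$ and $19$ and ends with the proof of Theorem~\ref{thm:19}. Section~\ref{sect:small} treats $S_3$ and the trivial group. Section~\ref{sect:table} contains the table and the proof of Theorem~\ref{thm:main}.

\section{Preliminary}\label{sect:prel}

\subsection{Hodge Structure and Jacobian Ring}
The group $\Gamma$ is finite, $\Aut(X)=\Gamma/\mu_3$, and isomorphisms between smooth cubic fourfolds are linear \cite{MM64}. A subgroup of $\Aut(X)$ of order prime to $3$ lifts uniquely to $\Gamma$, and we identify it with its lift.

Let $J\subset\Sym^3V^*$ be the span of the forms $x_i\,\partial_jF$, and put $R=\Sym^3V^*/J$. By Griffiths \cite{Gri69}, $H^{3,1}(X)$ is spanned by the residue of $\Omega/F^2$, where $\Omega$ is the standard projective volume form. The residues of the forms $A\Omega/F^3$ identify $R$ with $H^{2,2}_{\mathrm{prim}}(X)$. Since $g^*\Omega=\det(g)\Omega$, the action of $\Gamma$ by pull-back satisfies
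\begin{equation}\label{eq:hodge}
H^{3,1}\cong\det,\qquad H^{2,2}_{\mathrm{prim}}\cong R\otimes\det,\qquad H^{1,3}\cong{\det}^{-1}.
\end{equation}
The primitive cohomology has dimension $22$. Hence
\[
G=\Gamma^s/\mu_3,\qquad \det(\Gamma)=\mu_m,\qquad \dim R^{\Gamma^s}=20-\rank(S).
\]

\subsection{Symplectic Automorphism Groups}

\begin{thm}[{\cite[Theorems 1.2 and 1.8]{LZ22}}]\label{thm:LZ}
The possibilities for $\rank(S)$ and $G$ are as follows, and all of them occur.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
$\rank(S)$ & $G$\\\hline
$0$ & $1$\\
$8$ to $14$ & $2,\ 2^2,\ 3,\ 4,\ S_3$\\
$15$ to $17$ & $D_8,\ A_{3,3},\ D_{12},\ A_4,\ D_{10},\ S_4,\ Q_8$\\
$18$ & $3^{1+4}:2,\ A_{4,3},\ A_5,\ 3^2.4,\ S_{3,3},\ F_{21},\ \mathrm{Hol}(5),\ \QD_{16}$\\
$19$ & $3^{1+4}:2.2,\ A_6,\ L_2(7),\ S_5,\ M_9,\ N_{72},\ T_{48}$\\
$20$ & $3^4:A_6,\ A_7,\ 3^{1+4}:2.2^2,\ M_{10},\ L_2(11),\ A_{3,5}$\\\hline
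\end{tabular}
\end{center}
Here $S_{p,q}=S_p\times S_q$ and $A_{p,q}=S_{p,q}\cap A_{p+q}$. Up to isomorphism, exactly eight cubics have $\rank(S)=20$. Their pairs $(G,m)$ are
\[
(3^4:A_6,6),\ \ (A_7,1),\ \ (A_7,2),\ \ (3^{1+4}:2.2^2,4),\ \ (L_2(11),3),\ \ (A_{3,5},6),
\]
and $(M_{10},1)$ twice. The cubic with pair $(A_7,2)$ is $\sum x_i=\sum x_i^3=0$ in $\PP^6$.
\end{thm}

The facts we use about characters, Schur multipliers and automorphisms of $S_5$, $L_2(7)$, $A_6$ and $A_7$ can be found in \cite{ATLAS}.

\subsection{Automorphisms of Nearby Forms}

\begin{lem}\label{lem:slice}
\begin{enumerate}
\item For every $v\in R$, the stabilizer $\Gamma_v$ equals $\Aut(F')$ for some smooth cubic form $F'$.
\item If $F'$ is close to $F$, then $\Aut(F')$ is conjugate in $\GL(V)$ to a subgroup of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
The smooth cubic forms make up a smooth affine variety. The group $\GL(V)$ acts on it with finite stabilizers, so all orbits are closed. The tangent space to the orbit of $F$ is $J$. Identify $R$ with a $\Gamma$-stable complement of $J$. By Luna's slice theorem \cite[III.1]{Lun73}, there is a neighbourhood $B$ of $0$ in $R$ such that $\GL(V)\cdot(F+B)$ is open and $\Aut(F+v)=\Gamma_v$ for $v\in B$. Both claims follow, because rescaling $v$ does not change $\Gamma_v$.
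\end{proof}

To see that a cubic form is nonzero in $R$, it suffices to find in it a monomial that is not divisible by any monomial of any $\partial_jF$. We call this the \emph{monomial test}.

\subsection{Cubics from Plane Sextics}\label{subsect:sextic}
Let $U=\CC^3$ have coordinates $u_i$, with $i\in\ZZ/3$. Regard $V=\Sym^2U$ as the space of operators
\[
D=\sum y_i\,\partial_{u_i}^2+\sum z_i\,\partial_{u_{i+1}}\partial_{u_{i+2}}.
\]
A sextic form $\Phi$ on $U$ defines the cubic form $D\mapsto D^3\Phi$ on $V$, which is invariant under the stabilizer of $\Phi$. A second cubic form on $V$ is the discriminant
\[
\delta=4y_1y_2y_3+z_1z_2z_3-\sum y_iz_i^2,
\]
which is singular. An element $h\in\GL(U)$ multiplies $\delta$ by $(\det h)^2$ and has determinant $(\det h)^4$ on $V$.

\section{Restrictions and Existence of Indices}\label{sect:index}

\subsection{Eigenvalues}
A smooth cubic form contains, for every $i$, some monomial $x_i^2x_j$; otherwise it is singular at the $i$th coordinate point. The next lemma extends this remark.

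\begin{lem}\label{lem:eigen}
Let $f$ be a smooth cubic form on a vector space $W$, and let $H$ be a finite subgroup of $\Aut(f)$.
\begin{enumerate}
\item The eigenspaces of any $g\in H$ satisfy $\dim W_\lambda\leq\dim W_{\lambda^{-2}}$.
\item The restriction of $f$ to the fixed space $W^H$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in W_\lambda$, the linear form $df_w$ vanishes on every eigenspace except $W_{\lambda^{-2}}$. So $w\mapsto df_w$ is given by $\dim W_{\lambda^{-2}}$ quadratic forms on $W_\lambda$ whose only common zero is $0$. This proves (1). For $w\in W^H$ the form $df_w$ is $H$-invariant, so it is zero as soon as it vanishes on $W^H$. This proves (2).
\end{proof}

\begin{cor}\label{cor:eigen}
Let $g$ be a linear automorphism of finite order of a smooth cubic form in $n$ variables.
\begin{enumerate}
\item If $g$ has odd order, then $(\det g)^3=1$.
\item If $g$ has order $2^k$, then $k\leq n-1$.
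\item If $n=6$ and $g$ is an involution of determinant $1$, then $g$ has trace $2$.
\item If $n=6$, and $g$ has order $8$ and is conjugate to $g^3$, then its eigenvalues are $1,\zeta^4,\zeta^2,\zeta^6,\zeta,\zeta^3$ for a primitive $8$th root of unity $\zeta$. In particular $\det g=1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The map $\lambda\mapsto\lambda^{-2}$ permutes the roots of unity whose order divides that of $g$. So all inequalities in Lemma~\ref{lem:eigen}(1) are equalities, and $\det g=(\det g)^{-2}$.

(2) An eigenvalue of order $2^k$ forces eigenvalues of orders $2^{k-1},\dots,2,1$.

(3) The multiplicity of $-1$ is positive, even, and at most that of $1$. So it is $2$.

(4) Some such $\zeta$ is an eigenvalue, and hence so is $\zeta^3$. Applying $\lambda\mapsto\lambda^{-2}$ repeatedly gives the other four.
\end{proof}

\begin{prop}\label{prop:3248}
The index $m$ divides $32$ or $48$.
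\end{prop}

\begin{proof}
Choose $\gamma\in\Gamma$ whose determinant generates $\mu_m$. Write $\gamma=gh$, where $g$ and $h$ commute, $g$ has $2$-power order and $h$ has odd order. By Corollary~\ref{cor:eigen}, $g^{32}=1$ and $(\det h)^3=1$. So $m\mid48$ unless $g$ has order $32$.

In that case $\gamma$ has an eigenvalue $\lambda$ of order divisible by $32$. The numbers $\lambda^{(-2)^i}$ for $0\leq i\leq5$ have different orders, so they are all the eigenvalues of $\gamma$. Only the last one, $\nu=\lambda^{-32}$, has odd order. Hence $\nu^{-2}=\nu$, that is, $\lambda^{96}=1$. Since $-2\equiv1\bmod3$, the six eigenvalues have the same component in $\mu_3$. Thus $h\in\mu_3$, $\det h=1$ and $m\mid32$.
\end{proof}

\subsection{Irreducible Actions}

\begin{lem}\label{lem:irr}
\begin{enumerate}
\item An involution in $\Gamma^s$ cannot act as a nontrivial element of $\SL_3(\CC)$ on both summands of a decomposition $V=\CC^3\oplus\CC^3$.
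\item If $\Gamma^s$ acts irreducibly on $V$ and $G$ has no quotient of order $3$, then conjugation embeds $\Aut(X)$ in $\Aut(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the trace would be $-2$, contrary to Corollary~\ref{cor:eigen}(3). For (2), suppose the image of $c\in\Gamma$ centralizes $G$. Then $g\mapsto[c,g]$ defines a homomorphism $G\to\mu_3$, which must be trivial. So $c$ is a scalar by Schur's lemma.
\end{proof}

\subsection{Reducing Indices}
Let $\varphi$ be Euler's function. The first part of the next statement is the analogue of Nikulin's well-known bound for K3 surfaces.

\begin{prop}\label{prop:reduce}
\begin{enumerate}
\item We have $\varphi(m)\leq22-\rank(S)$.
\item If $m\in\{12,24,32,48\}$, then every even divisor of $m$ is the index of a smooth cubic form with the same group $\Gamma^s<\GL(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
The representation of $\Gamma$ on the primitive cohomology is defined over $\QQ$ and contains $\det$. So it contains $\det^a$ for all $a\in(\ZZ/m)^\times$. These characters are trivial on $\Gamma^s$, which proves (1).

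If $a\neq\pm1$, then \eqref{eq:hodge} gives a nonzero vector $v_a\in R$ with character $\det^{a-1}$. Its stabilizer is $\{g\in\Gamma\mid\det g\in\mu_d\}$, where $d=\gcd(m,a-1)$. By Lemma~\ref{lem:slice}, the index $d$ occurs with the same $\Gamma^s$. Take $a$ as follows.
\[
\begin{array}{c|c|c|c|c}
m&12&24&32&48\\\hline
a&5,7&5,7,17,13&3,5,9,17&5,7,41,13,17,25\\
d&4,6&4,6,8,12&2,4,8,16&4,6,8,12,16,24
\end{array}
\]
For $m=12,24,48$, the vector $v_5+v_7$ gives the remaining index $2$.
\end{proof}

\section{Rank 18 and 19 Cases}\label{sect:large}

\subsection{The Cases $G=3^{1+4}:2$ and $G=3^{1+4}:2.2$}
Let $f$ be a smooth ternary cubic form, and let $E$ be the corresponding elliptic curve with a flex as origin. Classically $\Aut(f)/\mu_3=E[3]:\Aut(E,0)$, and $\det$ is the character of $\Aut(f)$ on $H^{1,0}(E)$. Therefore $|\Aut(f)|=27e$ and $\det\Aut(f)=\mu_e$. Here $e=4$ if $j(E)=1728$, $e=6$ if $j(E)=0$, and $e=2$ otherwise. Two such forms are linearly equivalent if and only if they have the same $j$-invariant.

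\begin{prop}\label{prop:extra}
For $G=3^{1+4}:2$ the possible indices are $2,4,6,12$. For $G=3^{1+4}:2.2$ we have $m=2$ and $\Aut(X)=3^{1+4}:D_8$.
\end{prop}

\begin{proof}
The Sylow subgroup $P=3^{1+4}$ of $G$ is normal in $\Aut(X)$. Taking commutators with a lift of a generator of its centre defines a homomorphism $P\to\mu_3$. The kernel has order at least $81$, so it is non-abelian. Hence some generator of the centre has a lift $z=[a,b]$, where $a$ and $b$ are lifts of elements of $P$ and commute with $z$. Then $z^3=[a^3,b]=1$. Each eigenspace of $z$ is stable under $a$ and $b$, so $z$ has determinant $1$ on it. Thus the multiplicities of $\omega$ and $\omega^2$ are divisible by $3$. As $z$ is not a scalar, it has two eigenspaces, both of dimension $3$.

Invariance under $z$ gives $F=f'+f''$, with smooth ternary forms $f',f''$ on these eigenspaces. The group $\Gamma$ normalizes $\langle z,\mu_3\rangle$, so it permutes the two eigenspaces. We now use $|G|=|\Gamma|/(3m)$.
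\begin{itemize}
\item If the $j$-invariants differ, then $\Gamma=\Aut(f')\times\Aut(f'')$. So $m=\operatorname{lcm}(e',e'')$ lies in $\{2,4,6,12\}$, and $|G|=243\gcd(e',e'')=486$.
\item If they agree, then $\Gamma=\Aut(f')\wr2$. So $m=e'$ and $|G|=486e'$.
\end{itemize}
Thus $3^{1+4}:2$ falls under the first case. The group $3^{1+4}:2.2$ falls under the second with $e'=2$, and then $\Aut(X)=P:(2\wr2)=3^{1+4}:D_8$.

For existence, take $F=f'+f''$ with $e'=4$ and $e''=6$. Then $12\mid m$, so $\rank(S)\leq18$ by Proposition~\ref{prop:reduce}(1). Since $243$ divides $|G|$, Theorem~\ref{thm:LZ} gives $G=3^{1+4}:2$. Hence $m=12$, and Proposition~\ref{prop:reduce}(2) gives $2$, $4$ and $6$.
\end{proof}

\subsection{The Cases $G=A_6$, $S_5$ and $N_{72}$}

\begin{lem}\label{lem:types}
Let $H$ be a subgroup of $G$ isomorphic to $A_6$, $S_5$ or $N_{72}$, with preimage $\widetilde H$ in $\Gamma^s$. Its action has one of the following types.
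\begin{enumerate}
\item[(a)] $H=S_5$ or $N_{72}$, $\widetilde H=\mu_3\times H$, and $V=W\oplus\one\oplus\varepsilon$. Here $W$ is irreducible of dimension $4$, and $\varepsilon$ is a character of order $2$. Some $s\in H$ with $\varepsilon(s)=-1$ acts on $W$ as a reflection.
\item[(b)] $H=S_5$ or $A_6$, $\widetilde H=\mu_3\times H$, and $V=W\oplus\one$ with $W$ irreducible of dimension $5$.
\item[(c)] $H=A_6$, $\widetilde H$ is the perfect group $3.A_6$, and $V$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=A_6$. If the extension splits, we get (b), since the nontrivial irreducible representations of $A_6$ of degree at most $6$ have degree $5$. Otherwise $\widetilde H$ is perfect, so it has determinant $1$ on each constituent of $V$. As $\widetilde H$ contains $\mu_3$, each constituent has dimension $3$ or $6$. Lemma~\ref{lem:irr}(1) then gives (c).

For $S_5$ and $N_{72}$ the extension splits, because their abelianizations and Schur multipliers are $2$-groups. The faithful irreducible representations of $S_5$ have degrees $4,5,6$, and a transposition has trace $\pm2,\pm1,0$ on them. Its trace on $V$ is $2$. This leaves (a) with $W$ the standard representation, and (b) with trace $1$ on $W$.

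Let $H=E:D_8$ with $E=3^2$. The nontrivial characters of $E$ form two $D_8$-orbits, each of the shape $\{\chi^{\pm1},\psi^{\pm1}\}$. Since $\dim V<8$, we get $V=W\oplus V^E$, where $W$ is the sum of four eigenlines belonging to one orbit. In particular $W$ is irreducible. By Lemma~\ref{lem:eigen}(2), $F$ restricts to a smooth binary cubic on $V^E$. The group of such a form is $\mu_3\wr2$, whose Sylow $2$-subgroup is generated by a reflection. So $V^E=\one\oplus\varepsilon$ with $\varepsilon^2=1$.

Let $s\in D_8$ be the involution which fixes $\chi$ and inverts $\psi$. It exchanges the lines of $\psi^{\pm1}$. It has equal eigenvalues on the lines of $\chi^{\pm1}$, because the centre of $D_8$ exchanges them. By Corollary~\ref{cor:eigen}(3), $-1$ is an eigenvalue of $s$ of multiplicity exactly $2$. So $s$ is a reflection on $W$ and $\varepsilon(s)=-1$.
\end{proof}

In types (a) and (b), let $y$, $t$ and $w$ be coordinates on $W$, $\one$ and $\varepsilon$. A nonzero semi-invariant quadratic form on $W$ is nondegenerate, since $W$ is irreducible. In type (a), a quadratic form on $W$ negated by the reflection $s$ has rank at most $2$. So $F$ has no term $w\,q'(y)$. Smoothness forces the monomial $t^3$, and in type (a) also $tw^2$, to occur. After rescaling,
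\begin{equation}\label{eq:ab}
F=f(y)+t\,q(y)+t^3+tw^2\quad\text{in (a)},\qquad F=f(y)+t\,q(y)+t^3\quad\text{in (b)},
\end{equation}
where $f\neq0$ because $F$ is irreducible.

In type (a), the reflection $w\mapsto-w$ preserves $F$. In type (b) with $H=A_6$, the representation $V$ is the permutation representation up to an automorphism of $A_6$. All its invariant cubics are symmetric, so $S_6$ preserves $F$. In both situations $m$ is even.

\begin{prop}\label{prop:A6}
Suppose $G$ is $A_6$, $S_5$ or $N_{72}$. Then $\Aut(X)=G\times2$ in type \textup{(a)}. In type \textup{(b)}, $\Aut(X)=S_6$ if $G=A_6$, and $\Aut(X)=S_5$ if $G=S_5$. In type \textup{(c)}, $\Aut(X)=A_6$. All five cases occur.
\end{prop}

\begin{proof}
\emph{Types \textup{(a)} and \textup{(b)}.} We first show that $q\neq0$. Suppose $q=0$. In type (a), the binary cubic $t^3+tw^2$ has an automorphism with eigenvalues $\omega,\omega^2$. Extended by the identity on $W$, it lies in $\Gamma^s=\mu_3\times G$. But all elements of order $3$ in this group are scalar on $\one\oplus\varepsilon$, a contradiction.

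In type (b), $q=0$ implies that $f$ is smooth. We exhibit a subgroup whose fixed space in $W$ is a line on which some element of $G$ acts by $-1$. Then $f$ vanishes on this line, contrary to Lemma~\ref{lem:eigen}(2). For $A_6$, the fixed space of $\langle(123),(456)\rangle$ is spanned by $(1,1,1,-1,-1,-1)$, which is negated by $(1425)(36)$. For $S_5$, a $5$-cycle has trace $0$ on $W$, so it has five distinct eigenvalues. A $4$-cycle normalizing it permutes the four nontrivial eigenlines cyclically. Hence it acts on the fixed line by its trace on $W$, which is $-1$.

So $q$ is nondegenerate. The factor $G$ of $\Gamma^s$ is generated by the involutions of $\Gamma^s$, hence is normal in $\Gamma$. Thus any $g\in\Gamma$ preserves each summand of $V$. After multiplying $g$ by an element of $\mu_3$, we may assume that it fixes $t$. It then fixes $q$, and in type (a) also $w^2$. Therefore $\det g=\pm1$ and $m\leq2$. With the reflections found above, this gives $G\times2$ in type (a), and $S_6$ for $A_6$ in type (b).

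For $S_5$ in type (b), all automorphisms of $G$ are inner, so we may also assume that $g$ centralizes $G$. Then $g$ acts on $W$ as a scalar fixing both $q$ and $f$. So $g=1$.

\emph{Type \textup{(c)}.} By Lemma~\ref{lem:irr}(2), $\Aut(X)$ embeds in $\Aut(A_6)$. Its elements act trivially on the centre of $3.A_6$, and the automorphisms of $A_6$ with this property form the group $M_{10}=A_6.2_3$ \cite{ATLAS}. A Sylow $2$-subgroup of $M_{10}$ is $\QD_{16}$, in which an element of order $8$ is conjugate to its cube. If $\Aut(X)=M_{10}$, such an element is symplectic by Corollary~\ref{cor:eigen}(4). But $A_6$ has no element of order $8$. So $\Aut(X)=A_6$.

\emph{Existence.} The group $N_{72}$ occurs by Theorem~\ref{thm:LZ}. For the other four cases, start with a cubic with $G=A_7$, and let $H$ be one of its maximal subgroups $A_6$ and $S_5=A_{5,2}$. If $m=2$, then $V$ is the standard representation of $A_7$, so $A_6$ has type (b) and $S_5$ has type (a). If $m=1$, these two types are excluded because they force $m$ to be even. So $A_6$ has type (c) and $S_5$ has type (b).

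We claim that $R^{\widetilde H}\neq0$. As $J$ is a quotient of $\mathrm{End}(V)$, the dimension of $J^{\widetilde H}$ is at most $3,2,1$ in types (a), (b), (c). So it suffices to find $4,3,2$ independent invariant cubics. In types (a) and (b), $W$ is a real representation and carries an invariant quadratic form $q_0\neq0$. We take $f$, $tq_0$ and $t^3$, and in type (a) also $tw^2$. In type (c), the irreducible representations of $3.A_6$ of degree $6$ are the symmetric squares of those of degree $3$ \cite{ATLAS}. We take $F$ and the singular form $\delta$ of \S\ref{subsect:sextic}.

Choose $0\neq v\in R^{\widetilde H}$. Since $\rank(S)=20$, we have $R^{\Gamma^s}=0$. By maximality of $H$, the stabilizer of $v$ in $\Gamma^s$ is $\widetilde H$. Lemma~\ref{lem:slice}(1) gives the required cubic.
\end{proof}

\subsection{The Case $G=M_9$}

\begin{prop}\label{prop:M9}
If $G=M_9$, then $\Aut(X)$ is $M_9$ or $M_9:3=3^2:\SL_2(\FF_3)$. Both occur.
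\end{prop}

\begin{proof}
Write $G=E:Q_8$ with $E=3^2$, and let $\widetilde E$ be the preimage of $E$ in $\Gamma^s$. Suppose $\widetilde E$ is abelian. Then $\widetilde E=\mu_3\times[\widetilde E,Q_8]$ by coprime action, and $Q_8$ permutes the eight nontrivial characters of the second factor transitively. This is impossible, since $\dim V<8$.

So the commutator is a nondegenerate alternating pairing $E\times E\to\mu_3$, and it is preserved by $\Aut(X)$. Moreover, $V$ is a sum of two faithful irreducible representations of $\widetilde E$ of degree $3$. The involution of $Q_8$ inverts $E$ and is a commutator. So it acts nontrivially and with determinant $1$ on every nonzero $\Gamma^s$-stable subspace. By Lemma~\ref{lem:irr}, $V$ is irreducible and $\Aut(X)$ embeds in $\Aut(M_9)=3^2:\GL_2(\FF_3)$. Since it preserves the pairing, it lies in $3^2:\SL_2(\FF_3)$.

For existence, recall that the Hessian group $3^2:\SL_2(\FF_3)$ is the projective image of a subgroup $\mathcal H<\GL(U)$ of order $648$ generated by complex reflections of order $3$. This subgroup preserves Maschke's sextic $\Phi=\sum u_i^6-10\sum u_i^3u_{i+1}^3$; see \cite[\S4]{AD09}. Put
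\[
F=\tfrac1{360}D^3\Phi=2\sum y_i^3-\sum z_i^3-6\sum z_iy_{i+1}y_{i+2}.
\]
Its critical points satisfy, for $\{i,j,k\}=\{1,2,3\}$,
\[
z_i^2=-2y_jy_k,\qquad y_i^2=y_jz_k+y_kz_j.
\]
If $y_1=0$, then $z_2=z_3=0$ and $(y_2y_3)^2=y_2y_3z_1^2=-2(y_2y_3)^2$. So $z_1=0$ and the point is the origin. By symmetry, it remains to consider $y_1y_2y_3\neq0$. Put $p_i=z_iy_jy_k$. Then $p_j+p_k=y_i^3\neq0$ and $p_i^2=-2(p_i+p_j)(p_i+p_k)$, that is,
\[
3p_i^2=-2(p_1p_2+p_2p_3+p_3p_1).
\]
Thus the $p_i$ have equal squares and nonzero pairwise sums. So they all equal some $p\neq0$, and $3p^2=-6p^2$, which is absurd. Hence $F$ is smooth.

The group $\mathcal H$ acts on $V$ with determinants filling $\mu_3$, and $M_9$ is the commutator subgroup of the Hessian group. So $3\mid m$ and $G$ contains $M_9$. Consider the groups in Theorem~\ref{thm:LZ} whose order is a proper multiple of $72$. The groups $A_6$, $3^4:A_6$, $A_7$ and $A_{3,5}$ have Sylow $2$-subgroup $D_8$, so they do not contain $Q_8$. The groups $3^{1+4}:2.2^2$ and $M_{10}$ have index prime to $3$. Therefore $G=M_9$, $m=3$, and $\Gamma$ is the image of $\mathcal H$.

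Finally, $\delta$ is nonzero in $R$ by the monomial test applied to $z_1z_2z_3$. By \S\ref{subsect:sextic} its stabilizer is $\Gamma^s$. So Lemma~\ref{lem:slice}(1) gives the index $1$.
\end{proof}

\subsection{The Cases $G=F_{21}$ and $G=L_2(7)$}\label{subsect:7}
Suppose $7$ divides $|G|$, so that $G$ is $F_{21}$, $L_2(7)$ or $A_7$. An element $g\in\Gamma^s$ of order $7$ generates a Sylow subgroup. Since $-2$ generates $(\ZZ/7)^\times$, Lemma~\ref{lem:eigen} gives $g=\diag(\zeta^{(-2)^{i-1}})_{1\leq i\leq6}$, with $\zeta$ a primitive $7$th root of unity. The invariant cubic monomials are $x_1x_3x_5$, $x_2x_4x_6$ and $x_i^2x_{i+1}$ for $i\in\ZZ/6$. The last six must occur in $F$. After rescaling the coordinates, $F$ becomes
\[
F_{a,b}=\sum_{i\in\ZZ/6}x_i^2x_{i+1}+a\,x_1x_3x_5+b\,x_2x_4x_6.
\]

\begin{lem}\label{lem:7}
A smooth form $F_{a,b}$ has index $6$ if $a=b=0$, index $2$ if $a=b\neq0$, and index $1$ if $a\neq b$. If smooth forms $F_{a,a}$ and $F_{a',a'}$ define isomorphic cubics, then $|a|=|a'|$.
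\end{lem}

\begin{proof}
Let $h\in\GL(V)$ normalize $\langle g\rangle$ and carry $F_{a,b}$ to $F_{a',b'}$. Then $h=\tau^kd$, where $\tau$ is the cyclic shift of the coordinates and $d$ is a diagonal matrix preserving $F_{0,0}$. Such matrices are exactly $d=\diag(\lambda^{(-2)^{i-1}})$ with $\lambda^{63}=1$. Putting $\eta=\lambda^{21}\in\mu_3$, we find
\[
\det h=(-1)^k\eta^{-1},\qquad
(a',b')=\begin{cases}(\eta a,\eta b)&\text{if $k$ is even},\\ (\eta b,\eta a)&\text{if $k$ is odd}.\end{cases}
\]
If $(a',b')=(a,b)\neq(0,0)$, then $\eta=1$, and $k$ can be odd exactly when $a=b$. If $a=b=0$, then $\eta$ and $k$ are arbitrary. The first claim follows, because $\Gamma=\Gamma^s\cdot N_\Gamma(\langle g\rangle)$ by the Frattini argument. For the second, Sylow's theorem lets us choose the isomorphism so that it normalizes $\langle g\rangle$.
\end{proof}

If $a$ and $b$ lie in the prime ideal $(\sqrt2)$ of $\ZZ[\sqrt2]$, then $F_{a,b}$ is smooth. Indeed, modulo this ideal its partial derivatives are the squares of the six coordinates, so their resultant is nonzero.

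\begin{prop}\label{prop:7}
For $G=F_{21}$ the possible indices are $1,2,6$. If $G=L_2(7)$, then $\Aut(X)$ is $L_2(7)$ or $L_2(7):2$, and both occur.
\end{prop}

\begin{proof}
Let $G=L_2(7)$. Its Schur multiplier has order $2$, so $\Gamma^s=\mu_3\times G$. Since $g$ has no fixed vector, the constituents of $V$ have dimension $3$ or $6$. By Lemma~\ref{lem:irr}, $V$ is irreducible and $\Aut(X)$ embeds in $\Aut(G)=L_2(7):2$.

So $m\leq2$ for $L_2(7)$, and the same holds for $A_7$ by Theorem~\ref{thm:LZ}. As $F_{0,0}$ has index $6$, it has $G=F_{21}$. By Lemma~\ref{lem:slice}(2), so does $F_{a,b}$ for all small $a,b$. Lemma~\ref{lem:7} now proves the statement on $F_{21}$.

It remains to realize both indices for $L_2(7)$. This group acts on $U$ preserving the Hessian $\Phi=\sum u_iu_{i+1}^5-5u_1^2u_2^2u_3^2$ of Klein's quartic \cite[\S1]{Elk99}. We have
\[
\tfrac1{120}D^3\Phi=3\sum y_i^2z_{i+1}-\sum y_iz_i^2-2y_1y_2y_3-2z_1z_2z_3.
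\]
Subtracting $(3r+1)\delta$ and dividing by $3$, we obtain the $L_2(7)$-invariant forms
\[
\sum y_i^2z_{i+1}+r\sum z_i^2y_i-(4r+2)y_1y_2y_3-(r+1)z_1z_2z_3.
\]
For $r=\alpha^3\neq0$, substitute $(y_1,y_2,y_3)=\alpha(x_1,x_3,x_5)$ and $(z_2,z_3,z_1)=\alpha^{-2}(x_2,x_4,x_6)$. The result is $F_{a,b}$ with
\[
a=-r(4r+2),\qquad b=-(r+1)/r^2.
\]
For $r=\pm1/\sqrt2$ we get $a=b=-2\mp\sqrt2$. These two cubics are smooth. By Lemma~\ref{lem:7} they have index $2$ and are not isomorphic. Only one cubic has $(G,m)=(A_7,2)$, so at least one of the two has $G=L_2(7)$. Perturbing its parameter $r$ keeps $G=L_2(7)$ by Lemma~\ref{lem:slice}(2), and makes $a\neq b$. This gives the index $1$.
\end{proof}

\subsection{The Cases $G=\QD_{16}$ and $G=T_{48}$}

\begin{prop}\label{prop:8}
For $G=\QD_{16}$ the possible indices are $1,2$. For $G=T_{48}$ we have $m=1$.
\end{prop}

\begin{proof}
In both cases a Sylow $2$-subgroup $P$ of $\Gamma^s$ is $\QD_{16}$. Let $g$ generate its unique cyclic subgroup of order $8$. By Corollary~\ref{cor:eigen}(4) we may take $g=\diag(1,\zeta^4,\zeta^2,\zeta^6,\zeta,\zeta^3)$. There are eight invariant cubic monomials, and the six of the form $x_i^2x_j$ must occur. After rescaling,
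\begin{equation}\label{eq:8}
F=x_1^3+x_1x_2^2+x_2x_3^2+x_2x_4^2+x_4x_5^2+x_3x_6^2+a\,x_1x_3x_4+b\,x_2x_5x_6.
\end{equation}
Here $a\neq0$, since otherwise $(0,0,1,\sqrt{-1},0,0)$ is a critical point.

An element of $N_\Gamma(P)$ conjugates $g$ to a power of $g$ with the same eigenvalues, that is, to $g$ or $g^3$. Both conjugations are realized in $P$. So the Frattini argument gives $\Gamma=\Gamma^s\cdot C_\Gamma(g)$.

Let $c=\diag(c_1,\dots,c_6)\in C_\Gamma(g)$. Multiplying by an element of $\mu_3$, we may assume $c_1=1$. Then \eqref{eq:8} gives $c_2^2=c_4^4=c_5^8=1$. Multiplying by a power of $g$, we may also assume $c_5=1$. It follows that $c_4=c_2=1$, that $c_3=1$ because $a\neq0$, and that $c_6=\pm1$. The sign $-1$ is allowed exactly when $b=0$. Hence $m=2$ if $b=0$, and $m=1$ otherwise.

Let $G=T_{48}$. The involution $g^4$ is central in $\Gamma^s$, so its $(-1)$-eigenspace $W=\langle e_5,e_6\rangle$ is $\Gamma^s$-stable. Under the normal subgroup $Q_8$, the space $\Sym^2W$ is the sum of the three nontrivial characters. The group $G$ permutes these transitively, so $\Sym^2W$ is irreducible under $\Gamma^s$. The equivariant map
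\[
\Sym^2W\to V^*,\qquad ww'\mapsto\partial_w\partial_{w'}F,
\]
sends $e_5^2$ to $2x_4$, so it is injective. It sends $e_5e_6$ to $bx_2$. Thus $b\neq0$ and $m=1$.

For existence, take $(a,b)=(1,0)$ and put $M=x_1x_3x_4$. At a critical point, the equations $x_i\partial_iF=0$ for $i=6,\dots,1$ give
\[
x_3x_6^2=x_4x_5^2=0,\qquad x_2x_4^2=x_2x_3^2=-\tfrac M2,\qquad x_1x_2^2=\tfrac M2,\qquad x_1^3=-\tfrac M2.
\]
The identity $M^2\cdot x_1x_2^2=x_1^3\cdot x_2x_3^2\cdot x_2x_4^2$ forces $M=0$. So $x_1=x_2x_3=x_2x_4=0$. Now $\partial_1F=\partial_2F=0$ gives $x_2=x_3=x_4=0$, and $\partial_3F=\partial_4F=0$ gives $x_5=x_6=0$. Hence $F$ is smooth.

Every form \eqref{eq:8} is invariant under $g$ and the permutation $(34)(56)$, which generate a symplectic group $\QD_{16}$. By Theorem~\ref{thm:LZ}, $G$ is then $\QD_{16}$, $T_{48}$ or $M_{10}$. For $(a,b)=(1,0)$ the index is even, which excludes the last two. So $(G,m)=(\QD_{16},2)$. For $a=1$ and small $b\neq0$, Lemma~\ref{lem:slice}(2) gives $(G,m)=(\QD_{16},1)$.
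\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:19}]
By Theorem~\ref{thm:LZ}, there are seven groups with $\rank(S)=19$, and each occurs. Proposition~\ref{prop:extra} treats $3^{1+4}:2.2$, and Proposition~\ref{prop:A6} treats $A_6$, $S_5$ and $N_{72}$. Propositions~\ref{prop:M9}, \ref{prop:7} and \ref{prop:8} treat $M_9$, $L_2(7)$ and $T_{48}$.
\end{proof}

\section{Small Symplectic Automorphism Groups}\label{sect:small}

Consider the forms
\[
K_n=x_1^3+x_1x_2^2+x_2x_3^2+\dots+x_{n-1}x_n^2.
\]
They are smooth. Indeed, at a critical point the equations $x_i\partial_iK_n=0$ for $i=n,\dots,1$ show that every monomial of $K_n$ vanishes. In particular $x_1=0$, and $\partial_iK_n=0$ then gives $x_{i+1}=0$. If $\zeta$ has order $2^{n-1}$, the matrix $d_n=\diag(\zeta^{(-2)^{n-i}})_{1\leq i\leq n}$ preserves $K_n$. Its determinant is an odd power of $\zeta$.

\begin{prop}\label{prop:trivial}
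For $G=1$, the possible indices are the divisors of $32$ and of $48$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:3248} excludes all other values. It also shows that the indices of $K_6$ and $K_5+x_6^3$, which are multiples of $32$ and $48$, equal $32$ and $48$. In both cases $\varphi(m)=16$, so $\rank(S)\leq6$ by Proposition~\ref{prop:reduce}(1). Thus $G=1$, and Proposition~\ref{prop:reduce}(2) gives all even divisors.

For $F=K_5+x_6^3$ we now know that $\Gamma=\mu_3\times\langle d_5\rangle\times\langle\rho\rangle$, where $\rho$ multiplies $x_6$ by $\omega$. By the monomial test, $x_1x_3x_5$ and $x_1x_5x_6$ are nonzero in $R$. Their stabilizers are $\mu_3\times\langle\rho\rangle$ and $\mu_3$. Lemma~\ref{lem:slice}(1) gives the indices $3$ and $1$.
\end{proof}

\begin{prop}\label{prop:S3}
For $\Gamma^s=\mu_3\times S_3$ and $V=\std\oplus\sgn\oplus\one^{\oplus3}$, the possible indices are $2,4,6,8,12,24$.
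\end{prop}

\begin{proof}
Let $w$ be the coordinate on $\sgn$. A quadratic form on $\std\oplus\one^{\oplus3}$ with character $\sgn$ vanishes on three distinct hyperplanes, so it is zero. Hence $F$ is even in $w$, and $m$ is even.

The group $\Gamma$ normalizes $A_3=[\Gamma^s,\Gamma^s]$, so it preserves the decomposition $V=\std\oplus V^{A_3}$. The restriction of $F$ to the four-dimensional space $V^{A_3}$ is smooth by Lemma~\ref{lem:eigen}(2). In eigencoordinates for $A_3$, its restriction to $\std$ is $\alpha x^3+\beta y^3$, and smoothness of $F$ forces $\alpha\beta\neq0$. By Corollary~\ref{cor:eigen}(2), applied to each summand, the $2$-elements of $\Gamma$ have order at most $8$. With Proposition~\ref{prop:3248} this gives $m\mid24$.

Now take $F=K_4+x_5^3+x_6^3$. Then $24\mid m$, so $\rank(S)\leq14$ by Proposition~\ref{prop:reduce}(1). The matrix $\diag(1,1,1,1,\omega,\omega^2)$ and the map $(x_4,x_5,x_6)\mapsto(-x_4,x_6,x_5)$ generate a symplectic group $S_3$ with the stated representation. By Theorem~\ref{thm:LZ}, it is all of $G$. So $m=24$, and Proposition~\ref{prop:reduce}(2) gives the other values.
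\end{proof}

\section{Main Table}\label{sect:table}

Table~\ref{table:main} lists every row of the main table of \cite[\S8]{FWZ26a} in which the column ``all possible indices'' is filled in.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
{\small
\begin{tabular}{|c|c|c|c|}
\hline
$\rank(S)$ & $G$ & action & all possible indices\\\hline
$20$ & $3^4:A_6$ & & $6$\\
$20$ & $A_7$ & not liftable & $1$\\
$20$ & $A_7$ & liftable & $2$\\
$20$ & $3^{1+4}:2.2^2$ & & $4$\\
$20$ & $M_{10}$ & either of two cubics & $1$\\
$20$ & $L_2(11)$ & & $3$\\
$20$ & $A_{3,5}$ & & $6$\\\hline
$19$ & $3^{1+4}:2.2$ & & $2$\\
$19$ & $A_6$ & type (c), not liftable & $1$\\
$19$ & $A_6$ & type (b), liftable & $2$\\
$19$ & $L_2(7)$ & & $1,2$\\
$19$ & $S_5$ & type (b) & $1$\\
$19$ & $S_5$ & type (a) & $2$\\
$19$ & $M_9$ & & $1,3$\\
$19$ & $N_{72}$ & & $2$\\
$19$ & $T_{48}$ & & $1$\\\hline
$18$ & $3^{1+4}:2$ & & $2,4,6,12$\\
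$18$ & $F_{21}$ & & $1,2,6$\\
$18$ & $\QD_{16}$ & & $1,2$\\\hline
$14$ & $S_3$ & $\std\oplus\sgn\oplus\one^{\oplus3}$ & $2,4,6,8,12,24$\\\hline
$0$ & $1$ & & $1,2,3,4,6,8,12,16,24,32,48$\\\hline
\end{tabular}}
\medskip
\caption{Possible Non-symplectic Indices}\label{table:main}
\end{table}

\begin{rmk}
The column ``action'' is read as follows.
\begin{enumerate}
\item A blank entry means that the row covers all cubics with $\Aut^s(X)\cong G$.
\item An action is liftable if it comes from a linear representation of $G$ on $V$. The liftable $A_7$ cubic is the one displayed in Theorem~\ref{thm:LZ}.
\item The types are those of Lemma~\ref{lem:types}. In \cite[\S\S6.1--6.2]{FWZ26a}, the ``first families'' are $A_6$ of type (b) and $S_5$ of type (a), and the ``second families'' are the other two.
\item The $S_3$ row is the family of generic index $2$, whose equations are given in \cite[Remark 4.10]{FWZ26a}.
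\end{enumerate}
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rows of rank $20$ are part of Theorem~\ref{thm:LZ}. The rows of ranks $19$ and $18$ follow from Propositions~\ref{prop:extra}, \ref{prop:A6}, \ref{prop:M9}, \ref{prop:7} and \ref{prop:8}, together with the fact that every group in Theorem~\ref{thm:LZ} occurs. The last two rows are Propositions~\ref{prop:S3} and \ref{prop:trivial}.
\end{proof}

\begin{thebibliography}{HLWZ25}

\bibitem[AD09]{AD09} M.~Artebani and I.~Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. (2) \textbf{55} (2009), 235--273.

\bibitem[ATLAS]{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem[Elk99]{Elk99} N.~D.~Elkies, \emph{The Klein quartic in number theory}, in: The Eightfold Way, MSRI Publ. \textbf{35}, Cambridge University Press, 1999, 51--101.

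\bibitem[Fu16]{Fu16} L.~Fu, \emph{Classification of polarized symplectic automorphisms of Fano varieties of cubic fourfolds}, Glasg. Math. J. \textbf{58} (2016), 17--37.

\bibitem[FWZ26a]{FWZ26a} J.~Fu, S.~Wang and Z.~Zheng, \emph{Non-symplectic indices of automorphism groups of smooth cubic fourfolds}, arXiv:2606.11754.

\bibitem[FWZ26b]{FWZ26b} J.~Fu, S.~Wang and Z.~Zheng, \emph{Classification of automorphism groups of smooth cubic threefolds and fourfolds}, arXiv:2609.20403.

\bibitem[FZ26]{FZ26} J.~Fu and Z.~Zheng, \emph{Automorphism groups of smooth cubic fourfolds through lattice theory}, arXiv:2609.06683.

\bibitem[GL11]{GL11} V.~Gonz\'alez-Aguilera and A.~Liendo, \emph{Automorphisms of prime order of smooth cubic $n$-folds}, Arch. Math. \textbf{97} (2011), 25--37.

\bibitem[Gri69]{Gri69} P.~A.~Griffiths, \emph{On the periods of certain rational integrals. I, II}, Ann. of Math. (2) \textbf{90} (1969), 460--541.

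\bibitem[HLWZ25]{HLWZ25} X.~He, Y.~Li, S.~Wang and Z.~Zheng, \emph{Cubic fourfolds with an order-$7$ automorphism}, arXiv:2509.26359.

\bibitem[Koi25]{Koi25} K.~Koike, \emph{Cubic fourfolds with symplectic automorphisms}, arXiv:2409.08448.

\bibitem[LZ22]{LZ22} R.~Laza and Z.~Zheng, \emph{Automorphisms and periods of cubic fourfolds}, Math. Z. \textbf{300} (2022), 1455--1507.

\bibitem[Lun73]{Lun73} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.

\bibitem[MM64]{MM64} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

\bibitem[May13]{May13} E.~Mayanskiy, \emph{Abelian automorphism groups of cubic fourfolds}, arXiv:1308.5150.

\bibitem[OY19]{OY19} K.~Oguiso and X.~Yu, \emph{Automorphism groups of smooth quintic threefolds}, Asian J. Math. \textbf{23} (2019), 201--256.

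\bibitem[YYZ24]{YYZ24} S.~Yang, X.~Yu and Z.~Zhu, \emph{Automorphism groups of cubic fivefolds and fourfolds}, J. Lond. Math. Soc. (2) \textbf{110} (2024); arXiv:2308.07186.

\end{thebibliography}

\end{document}
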